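\documentclass[aps,prresearch,twocolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb E}
\newcommand{\pd}{p_{\rm diag}}
\newcommand{\Pf}{P_{\rm f}}

\begin{document}
\title{Squeezing-enhanced Fusion of Photonic Qudits up to and beyond the $1/e$ Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pairwise fusion gates project two $d$-rail photonic qudits onto a Bell state of two rails. Laha and van Loock showed that squeezing before photon counting recovers part of the diagonal sector on which the passive gate fails, a fraction that tends to $1/e$. We first give an exact static gate with the same number of squeezers that does better for every $d$. For $d=4$ it succeeds with probability $81.14\%$ instead of $79.62\%$. We then prove that, for $d\ge5$, no static network of squeezers and beam splitters that retains the passive successes can recover more than $[1-1/(d-1)]^{d-2}$ of the diagonal sector. The two results fix the optimal success probability of this class up to $O(d^{-2})$. Two modest additions exceed the limit. Adjusting the squeezing from rail to rail, conditioned on earlier counts, raises the recovered fraction from $1/e$ to $1-1/e$. When a surviving qudit carries the rail index, as in entanglement swapping, one local filter makes the original static circuit near-deterministic: its failure probability falls from order $1/d$ to $e^{-\Theta(\sqrt d)}$, and every accepted outcome remains an exact pairwise Bell projection.
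\end{abstract}
\maketitle

\section{Introduction}

Photonic architectures create entanglement by measurement. Teleportation, entanglement swapping and the growth of cluster states all rely on Bell measurements built from interferometers and photon counters~\cite{KLM,BR,FBQC}. These measurements can fail, and their failure probability determines much of the overhead of a photonic computer or repeater.

For dual-rail qubits, the attainable probability depends on the optical resources. Passive optics with vacuum ancillas is limited to $1/2$~\cite{CL}. Ancillary photons exceed this value~\cite{Grice,EvL}, and so does squeezing. The latter gives $64.3\%$ at one isolated squeezing strength~\cite{ZvL} and up to $59.6\%$ without such tuning~\cite{KG}. Squeezing has also been applied to high-dimensional Bell analyzers~\cite{Bianchi}.

Qudit encodings provide another route. The pairwise fusion gate (PFG) of Yamazaki and Azuma~\cite{YA} acts on two $d$-rail qudits and heralds a Bell projection on a known pair of rails. It succeeds with probability $1-1/d$ without ancillas, and with probability $1-d^{-(k+1)}$ given $2(2^k-1)$ entangled ancillary photons. PFGs support repeater protocols~\cite{YA} and universal computation~\cite{Yam}.

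We build on the squeezing-enhanced PFG of Laha and van Loock~\cite{LvL}, which has, to our knowledge, the highest success probability reported for $d\ge3$ without ancillary photons. The passive gate fails only on the diagonal sector, where both photons occupy the same rail. Squeezing each output preserves the passive successes and recovers a fraction of that sector which approaches $1/e$. Reference~\cite{LvL} leaves two questions open. Can a more general Gaussian layer recover more? Can the rejected outcomes be used?

Here we answer both. Section~\ref{sec:static} keeps the success criterion of Ref.~\cite{LvL} and uses only static Gaussian optics. It gives a better gate for every $d$, and shows that $1/e$ is the asymptotic limit for all networks of squeezers and beam splitters that retain the passive successes. Section~\ref{sec:beyond} exceeds this limit in two ways, each with one additional resource. Classical control of the squeezing strength recovers $1-1/e$ of the diagonal sector. A local filter on a surviving qudit recovers all of it except for a part that vanishes faster than any power of $d$. Table~\ref{tab:main} collects the values.

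Several ingredients come from earlier work. The parity argument is that of Refs.~\cite{ZvL,LvL}. Our simplest static gate is the $k=1$ circuit of Ref.~\cite{YA}, with its Bell-state ancilla replaced by unheralded squeezed vacuum. The upper bound starts from vanishing cross moments, as do the discrimination criteria of Ref.~\cite{vLL}. Stopping after two detection events resembles the bleeding procedure of Ref.~\cite{Bart}. The filter is an instance of single-copy entanglement concentration~\cite{LP,Nielsen,Vidal}, and partially entangled outcomes of qubit fusion gates have been recycled in Ref.~\cite{Melk}.

\section{Pairwise fusion with Gaussian layers}

\subsection{Logical space and success criterion}

The logical states are $\ket{i,j}=a_i^\dagger b_j^\dagger\ket{\rm vac}$, with $i,j=0,\ldots,d-1$, where $a_i$ and $b_j$ are the modes of qudits $A$ and $B$. We write $\ket{D_i}=\ket{i,i}$. For $i<j$ the pairwise Bell states are
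\begin{equation}
\ket{\Psi^\pm_{ij}}=\frac{\ket{i,j}\pm\ket{j,i}}{\sqrt2},\qquad
\ket{\Phi^\pm_{ij}}=\frac{\ket{D_i}\pm\ket{D_j}}{\sqrt2}.
\end{equation}
As in Refs.~\cite{YA,LvL}, an outcome is a success if its Kraus bra on the logical space is a nonzero multiple of one of these Bell bras. The success probability $\Pf$ refers to the maximally mixed input. The optics are lossless, and the detectors are photon-number resolving (PNR).

If every off-diagonal input succeeds, then
\begin{equation}
\Pf=1-\frac1d+\frac{\pd}{d},
\label{eq:Pf}
\end{equation}
where $d\,\pd$ is the total trace of the POVM elements of type $\Phi$. With $x=\tanh^2r$ for squeezing parameter $r$, Ref.~\cite{LvL} obtains
\begin{equation}
p_{\rm LvL}=(d-1)\frac{x(1-x)}{(1+x)^3}\,Z^{d-2},
\label{eq:LvL}
\end{equation}
where $Z=\frac2\pi(1-x)\mathrm K(x^2)$ and $\mathrm K$ is the complete elliptic integral of the first kind in the parameter convention. The maximum over $x$ is $e^{-1}[1-13/(4d)+O(d^{-2})]$.

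\subsection{Rail-wise layers and effective POVM}

All our gates begin with the beam splitters $a_i^\dagger\mapsto(c_i^\dagger+d_i^\dagger)/\sqrt2$ and $b_i^\dagger\mapsto(c_i^\dagger-d_i^\dagger)/\sqrt2$, so that
\begin{equation}
\ket{D_i}\mapsto\tfrac1{\sqrt2}\big(\ket2_{c_i}\ket0_{d_i}-\ket0_{c_i}\ket2_{d_i}\big).
\label{eq:HOM}
\end{equation}
Each of the $2d$ outputs then enters its own network of squeezers and beam splitters, possibly together with vacuum modes, and ends on its own group of detectors.

Such a network conserves photon-number parity. An off-diagonal input therefore gives exactly two odd groups, on different rails $i$ and $j$. They herald $\bra{\Psi^+_{ij}}$ if both are of type $c$ or both of type $d$, and $\bra{\Psi^-_{ij}}$ otherwise. A diagonal input gives only even groups. Hence Eq.~\eqref{eq:Pf} applies.

For an all-even outcome, let $g_i$ and $f_i$ be the amplitudes of the pattern seen on rail $i$ when that rail receives vacuum and $\ket{D_i}$, respectively. The Kraus bra is $\sum_if_i\prod_{l\ne i}g_l\bra{D_i}$. It can have two nonzero components only if every $g_l\neq0$, and it then equals
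\begin{equation}
\Big(\prod_lg_l\Big)\sum_i\beta_i\bra{D_i},\qquad \beta_i=f_i/g_i .
\label{eq:beta}
\end{equation}
The imbalance vector of Ref.~\cite{LvL} is a special case of $\bm\beta$.

Throughout, $\Pr$ and $\E$ refer to the distribution $\prod_l|g_l|^2$ of counts for a vacuum input. Under it the $\beta_i$ are independent, and normalization of $f_i$ gives $\E|\beta_i|^2\le1$. An outcome heralds $\bra{\Phi^\pm_{ij}}$ precisely on the event $\mathcal S_{ij}$ that $\beta_i=\pm\beta_j\ne0$ and all other ratios vanish. Thus
\begin{equation}
\pd=\frac2d\sum_{i<j}\E\big[|\beta_i|^2\,\mathbf 1_{\mathcal S_{ij}}\big].
\label{eq:pdiag}
\end{equation}

\section{Static gates and ideal-PNR performance}
\label{sec:static}

\subsection{Squeezed vacuum as a pair reference}
\label{sec:ref}

Equation~\eqref{eq:pdiag} favors rails on which $|\beta|$ takes only one nonzero value. We approach this situation by squeezing vacuum modes rather than the signal.

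Let $L$ be a power of two, including $L=1$, and let $H$ be the symmetric $L\times L$ Sylvester--Hadamard matrix, with entries $\pm1$. The matrix $H/\sqrt L$ is symmetric and unitary, so it equals $WW^T$ for some unitary $W$. Sending $L$ equally squeezed vacua through $W$ prepares the reference state
\begin{equation}
(1-x)^{L/4}\exp\Big(\frac{\sqrt x}{2\sqrt L}\sum_{k,l}H_{kl}\,e_k^\dagger e_l^\dagger\Big)\ket{\rm vac}.
\label{eq:refstate}
\end{equation}
Each of the $2d$ outputs receives its own reference. The output is split evenly over $L$ modes, the $k$th of which meets $e_k$ on a balanced beam splitter. For an output $c$, the $2L$ detected modes $h_{k\sigma}$, $\sigma=\pm1$, are defined by
\begin{equation}
c^\dagger\mapsto\frac1{\sqrt{2L}}\sum_{k,\sigma}h_{k\sigma}^\dagger,\qquad
e_k^\dagger\mapsto\frac1{\sqrt2}\sum_\sigma\sigma h_{k\sigma}^\dagger .
\end{equation}

Two detected photons can come from the signal or from the reference. Apart from the common factor $(1-x)^{L/4}$, these alternatives are created by
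\[
\frac1{2\sqrt2\,L}\sum h^\dagger_{k\sigma}h^\dagger_{l\tau}
\quad\text{and}\quad
\frac{\sqrt x}{4\sqrt L}\sum\sigma\tau H_{kl}\,h^\dagger_{k\sigma}h^\dagger_{l\tau},
\]
respectively. For every two-photon pattern, the ratio of the two amplitudes is therefore $\pm\sqrt{2/(Lx)}$, with a known sign. The detectors do not reveal where the pair originated.

We call a rail \emph{dark} if it registers no photon, and say that it \emph{clicks} if it registers exactly two photons, both in one group. The reference \eqref{eq:refstate} is empty with probability $(1-x)^{L/2}$ and contains one pair with probability $\frac12Lx(1-x)^{L/2}$. Including the factor $1/\sqrt2$ of Eq.~\eqref{eq:HOM}, we find
\begin{equation}
\begin{aligned}
&\text{dark:}&&\Pr=(1-x)^L,&&\beta=0,\\
&\text{click:}&&\Pr=Lx(1-x)^L,&&\beta=\pm(Lx)^{-1/2}.
\end{aligned}
\label{eq:darkclick}
\end{equation}

\subsection{Exact success probability}

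In the diagonal sector we accept an outcome when two rails click and all others are dark. Equations~\eqref{eq:pdiag} and \eqref{eq:darkclick} give
\begin{equation}
\pd=(d-1)\,Lx\,(1-x)^{Ld}.
\label{eq:px}
\end{equation}
The projections are exact for every $x$. The maximum occurs at $x=1/(Ld+1)$ and equals
\begin{equation}
p_L(d)=\Big(1-\frac1d\Big)\Big(\frac{Ld}{Ld+1}\Big)^{Ld+1}.
\label{eq:pL}
\end{equation}
It increases with $L$ toward $(1-1/d)/e$.

For $L=1$ the gate uses $2d$ squeezers, as in Ref.~\cite{LvL}, and $4d$ detectors instead of $2d$. No signal photon passes through a squeezer. Appendix~\ref{app:compare} proves that
\begin{equation}
p_1(d)>\max_xp_{\rm LvL}(d,x)\qquad\text{for every }d\ge2 .
\label{eq:strict}
\end{equation}
For $d=4$, the recovered fraction grows from $0.185$ to $0.246$ at $L=1$, with $4.2$~dB of squeezing, and to $0.276$ as $L\to\infty$. For $d=2$, the specialized qubit analyzer of Ref.~\cite{ZvL} remains better than both gates.

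\begin{table*}[t]
\caption{Ideal-PNR success probability $\Pf$. The values for Ref.~\cite{LvL} are quoted from that work. The remaining columns evaluate $1-1/d$ and Eqs.~\eqref{eq:pL}, \eqref{eq:ceiling}, \eqref{eq:seq} and \eqref{eq:tablebound}. The last two columns use resources outside the static class, and the last is a lower bound.}
\label{tab:main}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$d$ & Passive & Ref.~\cite{LvL} & Static, $L=1$ & Static, $L\to\infty$ & Static upper bound & Sequential & Filtered\\
\hline
3 & 0.6667 & 0.7166 & 0.7370 & 0.7484 & -- & 0.7460 & 0.8138\\
4 & 0.7500 & 0.7962 & 0.8114 & 0.8190 & 0.8750 & 0.8248 & 0.8754\\
5 & 0.8000 & 0.8420 & 0.8536 & 0.8589 & 0.8844 & 0.8686 & 0.9109\\
6 & 0.8333 & 0.8715 & 0.8805 & 0.8844 & 0.9016 & 0.8961 & 0.9336
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Upper bound for static Gaussian circuits}

One might hope to gain more by mixing different rails, or by using unequal squeezers with optimized phases. The following statement bounds all of these options.

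\emph{Let $d\ge4$. Apply any Gaussian unitary without displacement to the $2d$ input modes and finitely many vacuum modes, and count the photons in all outputs. If every off-diagonal input succeeds with certainty, then}
\begin{equation}
\pd\le\max\Big\{\frac2d,\ \Big(1-\frac1{d-1}\Big)^{d-2}\Big\}.
\label{eq:ceiling}
\end{equation}

The second entry is the larger one for $d\ge5$. The circuit need not begin with the PFG interferometer, and no conservation law is assumed for individual rails. The proof, in Appendix~\ref{app:bound}, shows that certain success on the off-diagonal sector forces the circuit to factorize over the rails, unless its diagonal successes are confined to one rail pair. A factorized circuit needs exactly one nonzero ratio besides that of the occupied rail. Independent rails supply this with probability at most about $1/e$.

By Eqs.~\eqref{eq:pL} and \eqref{eq:ceiling}, the supremum of $\Pf$ over this class is
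\begin{equation}
1-\frac{1-e^{-1}}{d}+\frac{\theta_d}{e\,d^2},\qquad
-1\le\theta_d\le\frac12+O(d^{-1}).
\end{equation}
The gate of Ref.~\cite{LvL} corresponds to $\theta_d\to-13/4$. Its leading constant is optimal, and improving that constant requires leaving the class.

\section{Recovery beyond the static limit}
\label{sec:beyond}

\subsection{Sequential pump control}

Suppose that the rails are measured one after another, as is natural for time-bin qudits. We keep the $L=1$ circuit and let the pump strength of each rail depend on the earlier counts:
\begin{enumerate}
\item While all measured rails are dark, set $x=1/(m+1)$, where $m$ counts the rails not yet measured, including the current one.
\item After the first click, keep $x$ at the value that produced it.
\item After the second click, set $x=0$.
\end{enumerate}
As before, we accept two clicks with all other rails dark.

A complete record fixes all settings, so its Kraus bra is that of the static circuit with those settings. The off-diagonal successes are therefore unaffected. The two clicks share one value of $x$, so their ratios have equal magnitude and the projection is exact.

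The probability that all rails are dark until $m$ remain is $\prod_{n=m+1}^dn/(n+1)=(m+1)/(d+1)$. The next rail clicks with probability $x(1-x)$. A second click follows, with only dark rails in between, with probability $(1-x)[1-(1-x)^{m-1}]$. The remaining rails are then dark with probability one under $\Pr$. Weighting by $2|\beta|^2=2/x$ gives
\begin{equation}
\pd=\frac{2}{d(d+1)}\sum_{m=2}^d\frac{m^2}{m+1}\Big[1-\Big(\frac m{m+1}\Big)^{m-1}\Big].
\label{eq:seq}
\end{equation}
Each summand equals $m(1-e^{-1})+O(1)$, and hence
\begin{equation}
\pd=1-e^{-1}+O(d^{-1}).
\end{equation}
The asymptotic failure probability drops from $0.632/d$ to $0.368/d$. Equation~\eqref{eq:seq} already exceeds the static bound at $d=7$, where the two values are $0.4031$ and $0.4019$.

Unrestricted feed-forward can make fusion near-deterministic by preparing and routing heralded ancillas~\cite{KLM}. The present rule needs only a pump modulator. It is also nearly optimal of its kind: Appendix~\ref{app:seq} shows that destructive measurements of one rail at a time cannot exceed $\pd=0.636+2/d$.

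\subsection{Local filtering of the rejected outcomes}
\label{sec:filter}

We now return to static in-line squeezing and use the outcomes that Ref.~\cite{LvL} discards. For $S(r)=\exp[r(c^2-c^{\dagger2})/2]$, that work derives
\begin{equation}
\frac{\bra{2q}S(r)\ket2}{\bra{2q}S(r)\ket0}=\frac{\tanh r}{\sqrt2}-\frac{\sqrt2\,q}{\sinh r\cosh r}.
\end{equation}
Let $2q^c$ and $2q^d$ be the counts on one rail. Applying $S(r)$ to both outputs, which is the circuit of Ref.~\cite{LvL}, gives
\begin{equation}
\beta=\frac{q^d-q^c}{\sinh r\cosh r}.
\label{eq:betaA}
\end{equation}
Applying $S(-r)$ to $c_i$ and $S(r)$ to $d_i$ gives instead
\begin{equation}
\beta=\frac{q^c+q^d-\sinh^2r}{\sinh r\cosh r}.
\label{eq:betaB}
\end{equation}
In both cases no all-even pattern has $g_i=0$, so $\E\beta^2=1$. At fixed $r$ and large $d$, the bra \eqref{eq:beta} is typically spread over many rails. It is rejected although it carries more entanglement than a Bell pair.

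Assume that a surviving qudit $A'$ records the rail of $A$. That is, the joint state lies in the range of $\sum_i\ket i\!\bra i_A\otimes\ket i\!\bra i_{A'}$. This holds when $A$ belongs to a Bell pair $\sum_i\ket{i,i}$ or a GHZ state $\sum_i\ket{i,\ldots,i}$. A rail-diagonal operator on $A'$ then has the same effect as on $A$, and it can be chosen after the outcome is known.

Given $\bm\beta$, define
\begin{equation}
s_i=\min\Big\{\beta_i^2,\ \sum_{l\ne i}\beta_l^2\Big\}.
\end{equation}
Place arcs of lengths $s_i$ end to end around a circle of circumference $\sum_is_i$. No arc is longer than half of the circle. Let $w_{ij}$ be the length of the part of arc $i$ whose antipodal points lie in arc $j$. Then $w_{ij}=w_{ji}$, $w_{ii}=0$ and $\sum_jw_{ij}=s_i$. For each $i<j$ with $w_{ij}>0$, set
\begin{equation}
F_{ij}=\sqrt{w_{ij}}\left(\frac{\ket i\!\bra i}{|\beta_i|}+\frac{\ket j\!\bra j}{|\beta_j|}\right).
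\end{equation}
Since $s_i\le\beta_i^2$, we have $\sum F_{ij}^\dagger F_{ij}\le\openone$. These operators and one failure outcome thus form a measurement on $A'$.

Outcome $(i,j)$ changes the sum in Eq.~\eqref{eq:beta} to $\sqrt{w_{ij}}(\pm\bra{D_i}\pm\bra{D_j})$, with known signs. The remaining systems are left in exactly the state that a successful PFG would produce. Out of the total weight $\sum_i\beta_i^2$, the accepted weight is $\sum_{i<j}2w_{ij}=\sum_is_i$. For entanglement swapping this is the largest fraction that local operations can convert into a Bell pair~\cite{LP,Vidal}.

Summing the lost weight over outcomes gives the exact failure probability
\begin{equation}
1-\Pf=\frac1d\,\E\Big(\beta_0^2-\sum_{l=1}^{d-1}\beta_l^2\Big)_+,
\label{eq:fail}
\end{equation}
where $(y)_+=\max\{y,0\}$. Failure now requires one rail to outweigh all the others together. Appendix~\ref{app:filter} shows that, for both circuits and every fixed $r>0$,
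\begin{equation}
1-\Pf=\exp\Big\{-\big[\sinh(2r)\ln\coth r+o(1)\big]\sqrt d\Big\}
\label{eq:stretched}
\end{equation}
as $d\to\infty$. This is eventually smaller than the failure probability $d^{-(k+1)}$ of the ancilla-assisted gates~\cite{YA} for any fixed $k$. The passive gate gains nothing from a filter, because its failure outcomes are product projections.

The gain is also substantial at small $d$. With Eq.~\eqref{eq:betaB} and $x=1/3$, the $5.7$~dB operating point of Ref.~\cite{ZvL}, we obtain $\Pf\ge87.54\%$ for $d=4$ and $\Pf\ge93.36\%$ for $d=6$. The corresponding values in Ref.~\cite{LvL} are $79.62\%$ and $87.15\%$. No precise tuning of $r$ is needed, since the filter adapts to any $\bm\beta$.

The filter is an additional resource. In entanglement swapping, it is a nondestructive operation on one memory qudit. If $A'$ is a spare photon of a GHZ state, the filter can be followed by a measurement in the basis $\ket i\pm\ket j$. The two steps then form a single-photon POVM, which a reconfigurable passive interferometer can implement. The method does not apply directly when no single surviving qudit records the rail, as for some fusions in Ref.~\cite{Yam}.

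\section{Finite detector resolution}

We finally consider the static $L=1$ gate with detectors that resolve $0,\ldots,6$ photons. As in Ref.~\cite{LvL}, any event with a saturated detector is discarded. Accepted diagonal events have at most two photons per detector and are unaffected.

For an off-diagonal input, each group receives its signal photon, if any, and $2q$ reference photons, where $q$ has probability
\begin{equation}
w_q=\sqrt{1-x}\,\binom{2q}{q}\frac{x^q}{4^q}.
\label{eq:wq}
\end{equation}
Saturation requires $q\ge3$ in one of the two occupied groups, or $q\ge4$ in one of the other $2d-2$. Since $w_{q+1}\le xw_q$, we have $\sum_{q\ge Q}w_q\le w_Q/(1-x)$. A union bound limits the reduction of $\Pf$ to
\begin{equation}
\Big(1-\frac1d\Big)\frac{x^3}{\sqrt{1-x}}\Big[\frac58+\frac{35}{64}(d-1)x\Big].
\end{equation}
At $x=1/(d+1)$, the certified success probabilities for $d=3,4,5,6$ are therefore at least
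\[
0.7261,\quad0.8050,\quad0.8495,\quad0.8778 .
\]
With the same detectors, Ref.~\cite{LvL} obtains $0.7061$, $0.7884$, $0.8362$ and $0.8671$. Our values also exceed its results for unlimited resolution, listed in Table~\ref{tab:main}.

\section{Conclusion and outlook}

Squeezed vacuum used as a pair reference gives a better static PFG than in-line squeezing in every dimension, with the same number of squeezers. Among static networks of squeezers and beam splitters that retain the passive successes, it is optimal up to $O(d^{-2})$. The recovered fraction $1/e$ is a limit of that class. Sequential pump control raises the fraction to $1-1/e$. A local filter on a surviving qudit raises it to $1-e^{-\Theta(\sqrt d)}$ without any change to the circuit of Ref.~\cite{LvL}.

Several questions remain. The second-order coefficient of the static optimum is known only to lie between $-1$ and $1/2$. Our upper bound does not cover displacements, approximate projections, or circuits that give up some off-diagonal successes. Equation~\eqref{eq:stretched} assumes unlimited photon-number resolution. All results assume lossless optics, and loss corrupts the parity signatures on which these gates depend. The comparison between the gates should therefore be repeated under realistic imperfections.

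\appendix

\section{Comparison with in-line squeezing}
\label{app:compare}

According to Ref.~\cite{LvL}, the maximizer of Eq.~\eqref{eq:LvL} satisfies $(d-2)\mathrm E(y)/\mathrm K(y)=d-4+3y$, where $y=4x/(1+x)^2$ and $\mathrm E$ is the complete elliptic integral of the second kind. Since $\mathrm E\le\mathrm K$, it has $y\le2/3$ and hence $0<x<1/2$.

The power series of $2\mathrm K/\pi$ has constant term $1$, and its other coefficients lie in $(0,1/4]$. Therefore
\[
1-x\le Z\le1-x+\frac{x^2}{4(1+x)} .
\]
Operate the $L=1$ gate at $x'=1-Z$, which satisfies $x/(1+x)\le x'\le x$. By Eq.~\eqref{eq:px}, it recovers $(d-1)x'Z^d$. The ratio of this value to Eq.~\eqref{eq:LvL} is
\[
\frac{x'Z^2(1+x)^3}{x(1-x)}\ge(1+x)^2(1-x)=1+x-x^2-x^3 .
\]
The right side exceeds $1$ for $0<x<1/2$, which proves Eq.~\eqref{eq:strict}.

\section{Proof of the static bound}
\label{app:bound}

Let $U$ be the Gaussian unitary, and attach a variable $z_k$ to each detector. Collect the $2d$ input modes in $\bm a$, and put $\psi_{\bm n}(\bm\alpha)=\bra{\bm n}Ue^{\bm\alpha\cdot\bm a^\dagger}\ket{\rm vac}$. The standard kernel of a Gaussian unitary gives
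\[
\sum_{\bm n}\frac{\bm z^{\bm n}\psi_{\bm n}(\bm\alpha)}{\sqrt{\bm n!}}
=C\,e^{\frac12\bm z^TB\bm z+\bm z^T\Gamma\bm\alpha+\frac12\bm\alpha^T\Lambda\bm\alpha}.
\]
Here $C\ne0$, the matrices $B$ and $\Lambda$ are symmetric, $\|B\|<1$, and $\Gamma$ has full column rank.

Write row $k$ of $\Gamma$ as $(u_k,v_k)$, where $u_k,v_k\in\mathbb C^d$ refer to the modes of $A$ and $B$. Let $\kappa_{ij}=\Lambda_{a_ib_j}$. The Kraus bra of pattern $\bm n$ is the matrix $M_{\bm n}$ with entries $\bra{\bm n}U\ket{i,j}$. It equals $C\sqrt{\bm n!}$ times the coefficient of $\bm z^{\bm n}$ in
\begin{equation}
\Big[\Big(\sum_kz_ku_k\Big)\Big(\sum_lz_lv_l\Big)^T+\kappa\Big]e^{\frac12\bm z^TB\bm z}.
\label{eq:gen}
\end{equation}

Call a matrix \emph{admissible} if it is diagonal or a multiple of $\ket i\!\bra j\pm\ket j\!\bra i$ for some $i\ne j$. Certain success on the off-diagonal sector means that every $M_{\bm n}$ is admissible. In particular, this holds for $\kappa$ and, for all $k$ and $l$, for
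\[
M^{kl}=u_kv_l^T+u_lv_k^T+B_{kl}\kappa .
\]

\subsection{Each detector sees at most one rail}

We claim that, for each $k$, either $u_k=v_k=0$, or both vectors are nonzero and supported on one common rail. In the latter case we say that detector $k$ \emph{sees} that rail.

First restrict all vectors and matrices to a set of at least three rails on which $\kappa$ is diagonal. This preserves admissibility. Suppose that $u_{k,i}\ne0$.

Consider any $h\ne i$ with $v_{k,h}=0$, and choose $l$ with $v_{l,h}\ne0$. The off-diagonal entries in column $h$ of $M^{kl}$ are $u_{k,j}v_{l,h}$, and the one with $j=i$ is nonzero. Admissibility then gives
\begin{equation}
\begin{gathered}
u_{k,j}=0\quad\text{for }j\notin\{i,h\},\\
u_{k,h}v_{l,i}+u_{l,h}v_{k,i}\ne0 .
\end{gathered}
\label{eq:star}
\end{equation}

Such an $h$ exists, because row $i$ of $M^{kk}$ has at most one nonzero off-diagonal entry. If $v_{k,j}\ne0$ for some $j\ne i$, then $M^{kk}_{ij}\ne0$. This forces $M^{kk}_{ji}\ne0$ and hence $u_{k,j}\ne0$, contrary to Eq.~\eqref{eq:star}. So $v_{k,h}=0$ for all $h\ne i$. Applying Eq.~\eqref{eq:star} with two different values of $h$ shows that $u_k$ is supported on rail $i$. Its second line then gives $v_{k,i}\ne0$. The same argument holds with $u$ and $v$ exchanged. This proves the claim when $\kappa$ is diagonal.

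Otherwise $\kappa$ is supported on one rail pair $\{i,j\}$. Since $d\ge4$, we can apply the above with rail $i$ removed, and again with rail $j$ removed. The only new possibility is that $u_k$ and $v_k$ both have support $\{i,j\}$. In that case choose $h\notin\{i,j\}$ and $l$ with $v_{l,h}\ne0$. Both $M^{kl}_{ih}$ and $M^{kl}_{jh}$ are then nonzero, which is not admissible. The claim follows.

\subsection{Factorization over the rails}

For real $t_k\in[0,1]$, a Gaussian integral over $\bm z$ gives
\begin{multline*}
\sum_{\bm n}\bm t^{\bm n}\psi_{\bm n}(\bm\alpha)\overline{\psi_{\bm n}(\bm\alpha')}\\
=\sigma\,e^{\frac12\bm\alpha^T\mathcal A\bm\alpha+\frac12\bar{\bm\alpha}'^T\bar{\mathcal A}\bar{\bm\alpha}'+\bm\alpha^TN\bar{\bm\alpha}'} .
\end{multline*}
Here $\sigma$, $\mathcal A$ and the Hermitian matrix $N$ are power series in $\bm t$, with $\sigma(0)\ne0$ and $\mathcal A(0)=\Lambda$. Put $X_{ij}=N_{a_ia_j}$, $Y_{ij}=N_{b_ib_j}$, $R_{ij}=N_{a_ib_j}$ and $A_{ij}=\mathcal A_{a_ib_j}$. Differentiation gives
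\begin{multline}
\sum_{\bm n}\bm t^{\bm n}(M_{\bm n})_{ij}\overline{(M_{\bm n})_{kl}}\\
=\sigma\big(X_{ik}Y_{jl}+R_{il}\bar R_{kj}+A_{ij}\bar A_{kl}\big),
\label{eq:wick}
\end{multline}
where $i,j,k,l$ now all label rails. By admissibility, the left side vanishes unless $\{i,j\}=\{k,l\}$, or both $i=j$ and $k=l$.

The \emph{order} of a power series is its lowest total degree. Orders add under multiplication. We have $N_{\mu\mu'}=\sum_kt_k\Gamma_{k\mu}\bar\Gamma_{k\mu'}+O(t^2)$, and every rail is seen by some detector. The preceding claim thus shows that $X_{hh}$, $Y_{hh}$ and $R_{hh}$ have order exactly one, while the off-diagonal entries of $X$, $Y$ and $R$ have order at least two.

Suppose that these off-diagonal entries do not all vanish. Let $\nu\ge2$ be their smallest order, attained at position $(i,j)$. For each $h\notin\{i,j\}$, Eq.~\eqref{eq:wick} yields
\begin{align*}
X_{ij}Y_{hh}+R_{ih}\bar R_{jh}+A_{ih}\bar A_{jh}&=0,\\
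Y_{ij}X_{hh}+R_{hj}\bar R_{hi}+A_{hi}\bar A_{hj}&=0,\\
R_{ij}\bar R_{hh}+X_{ih}Y_{hj}+A_{ih}\bar A_{hj}&=0 .
\end{align*}
Take the line that begins with the entry of order $\nu$. Its first term has order $\nu+1$, and its second has order at least $2\nu>\nu+1$. Its third term must therefore have order $\nu+1$.

Multiply these third terms for two different rails $h,h'\notin\{i,j\}$. The product has order $2\nu+2$. It can be regrouped into two factors of the form $A\bar A$, each with four distinct indices. For the first line, these are $A_{ih}\bar A_{jh'}$ and $A_{ih'}\bar A_{jh}$. By Eq.~\eqref{eq:wick}, each such factor has order at least $2\nu$. Hence $4\nu\le2\nu+2$, a contradiction. So $X$, $Y$ and $R$ are diagonal.

There are now two cases. Suppose first that $A_{ij}\not\equiv0$ for some $i\ne j$. For $h\notin\{i,j\}$, Eq.~\eqref{eq:wick} gives $A_{ij}\bar A_{hh}=0$, so $A_{hh}\equiv0$. For every $l\ne h$ it then gives
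\[
\sum_{\bm n}\bm t^{\bm n}(M_{\bm n})_{hh}\overline{(M_{\bm n})_{ll}}=\sigma A_{hh}\bar A_{ll}=0 .
\]
Thus no outcome of type $\Phi$ involves rail $h$. All such outcomes lie in the span of $\ket{D_i}$ and $\ket{D_j}$, and $\pd\le2/d$.

Suppose instead that $A$ is diagonal, so that $\kappa$ is diagonal too. Join detectors $k\ne l$ by an edge when $B_{kl}\ne0$. Assume that some path connects detectors that see different rails, and take a shortest one. Its ends see rails $i\ne j$, its interior detectors see no rail, and it has no chords.

Let $\bm n$ place one photon on each detector of this path. For a set of detectors with one photon each, the coefficient in $e^{\bm z^TB\bm z/2}$ is a sum over perfect matchings. A chordless path with an even number of vertices has exactly one perfect matching, so its coefficient is nonzero.

If our path has an odd number of vertices, remove either end. This shows that both single-photon inputs $a_i^\dagger\ket{\rm vac}$ and $a_j^\dagger\ket{\rm vac}$ produce $\bm n$ with nonzero amplitude. The coefficient of $\bm t^{\bm n}$ in $\sigma X_{ij}$ is then nonzero. If the number of vertices is even, the vacuum produces $\bm n$ with nonzero amplitude. So does $\ket{i,j}$, as one sees by removing both ends. The coefficient of $\bm t^{\bm n}$ in $\sigma A_{ij}$ is then nonzero. Both conclusions are contradictions.

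Every connected component therefore sees at most one rail. Assign each component to the rail that it sees, and those that see none to rail $0$. The exponential in Eq.~\eqref{eq:gen} factorizes over the resulting $d$ blocks, and the $(i,i)$ entry of the prefactor involves only block $i$. The amplitude for $\ket{D_i}$ thus has the form $f_i\prod_{l\ne i}g_l$, where $f_i$ and $g_l$ are normalized amplitudes on their blocks. Equations~\eqref{eq:beta} and \eqref{eq:pdiag} apply.

\subsection{Optimization over independent rails}

Let $\epsilon_l=\Pr(\beta_l\ne0)$. Independence and $\E|\beta_i|^2\le1$ give
\[
\E\big[|\beta_i|^2\mathbf 1_{\mathcal S_{ij}}\big]\le\epsilon_j\prod_{l\ne i,j}(1-\epsilon_l).
\]
Since $|\beta_i|=|\beta_j|$ on $\mathcal S_{ij}$, the same bound holds with $\epsilon_i$ in place of $\epsilon_j$. Hence $\pd\le2\Sigma/d$, where
\[
\Sigma=\sum_{i<j}\min\{\epsilon_i,\epsilon_j\}\prod_{l\ne i,j}(1-\epsilon_l).
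\]

Take a maximizer of $\Sigma$ on $[0,1]^d$, sorted in decreasing order. Lowering $\epsilon_0$ to $\epsilon_1$ cannot decrease $\Sigma$, so we may assume $\epsilon_0=\epsilon_1$. If this value is $1$, then $\Sigma\le1$. Otherwise set $y_l=-\ln(1-\epsilon_l)$, so that
\[
\Sigma=e^{-\sum_ly_l}\,G,\qquad G=\sum_{i<j}e^{y_i}(e^{y_j}-1).
\]

Suppose that the $y_l$ take at least two positive values. Let $y>y'$ be the two largest, with multiplicities $a\ge2$ and $b\ge1$. The part of $G$ that depends on them is
\begin{multline*}
\tbinom a2(e^{2y}-e^y)+\tbinom b2(e^{2y'}-e^{y'})\\
+ab\,e^y(e^{y'}-1)+\rho\,(ae^y+be^{y'}),
\end{multline*}
with $\rho\ge0$ determined by the other coordinates. Replace $y$ by $y+\delta/a$ and $y'$ by $y'-\delta/b$, which preserves $\sum_ly_l$. With $\xi=e^y>1$, the second derivatives of the four terms at $\delta=0$ are at least
\[
\xi^2-\frac\xi4,\qquad\frac32\Big(1-\frac1b\Big),\qquad\Big(\frac ab-2\Big)\xi,\qquad0 .
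\]
Their sum is at least
\[
\Big(\xi^2-\frac94\xi+\frac32\Big)+\frac{2\xi-3/2}{b}>0,
\]
which contradicts maximality.

The maximizer therefore has $k\ge2$ equal entries $\epsilon$, and all others are zero. It follows that
\[
2\Sigma=k(k-1)\,\epsilon(1-\epsilon)^{k-2}\le k\Big(1-\frac1{k-1}\Big)^{k-2}.
\]
The right side equals $2$ for $k=2$ and $3/2$ for $k=3$. It increases for $k\ge4$, where its logarithmic derivative is at least $\frac1k+\frac1{k-1}-\frac1{k-2}>0$. Maximizing over $k\le d$ proves Eq.~\eqref{eq:ceiling}.

\section{Bound for sequential measurements}
\label{app:seq}

Let each rail be measured destructively, together with arbitrary fresh ancillas, in a way that may depend on the earlier outcomes. Refining each measurement to rank one cannot reduce the success probability. Equation~\eqref{eq:pdiag} still holds, and each ratio obeys $\E|\beta|^2\le1$ conditioned on the past. Define
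\[
\gamma=\max_{u\ge0}\frac{2(1-e^{-u})}{1+u}=0.6356\ldots,
\]
where the maximizer solves $e^u=u+2$.

Suppose that the first nonzero ratio has $|\beta|^2=w$ and that $n$ rails remain. Each of them matches this magnitude with conditional probability at most $1/w$. For $w>1$, the conditional contribution to $d\,\pd$ is thus at most
\begin{align*}
2w\big[1-(1-1/w)^n\big]&\le2+2(w-1)\big[1-e^{-n/(w-1)}\big]\\
&\le2+\gamma(w+n).
\end{align*}
For $w\le1$ the contribution is at most $2w$, so the same bound holds.

Let $V_n$ be the best contribution when $n$ rails remain and all earlier ratios vanish. Then $V_0=0$. If $V_n\le2+\gamma n$, averaging over the next rail gives
\[
V_{n+1}\le2+\gamma n+\gamma\,\E|\beta|^2\le2+\gamma(n+1).
\]
Hence $\pd\le\gamma+2/d$.

\section{Evaluation of the filtered failure probability}
\label{app:filter}

\subsection{Large-$d$ behavior}

The half-counts $q^c$ and $q^d$ are independent, each with distribution \eqref{eq:wq}. Their sum $q$ is geometric, $\Pr(q)=(1-x)x^q$. For their difference, $w_0w_h\le\Pr(q^d-q^c=h)\le x^h$ for $h\ge0$, and $w_h\ge\sqrt{1-x}\,x^h/(2h+1)$. For both Eqs.~\eqref{eq:betaA} and \eqref{eq:betaB}, it follows that
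\[
\Pr(|\beta|>t)=e^{-[\lambda+o(1)]t}\qquad(t\to\infty),
\]
with $\lambda=\sinh r\cosh r\,\ln(1/x)=\sinh(2r)\ln\coth r$. The function
\[
\phi(T)=\E(\beta^2-T)_+=\int_{\sqrt T}^\infty2t\Pr(|\beta|>t)\,dt
\]
is convex, nonincreasing and at most $1$ for $T\ge0$. It satisfies $\phi(T)=e^{-[\lambda+o(1)]\sqrt T}$.

Put $n=d-1$ and $T=\sum_{l=1}^n\beta_l^2$, so that $\E T=n$. Equation~\eqref{eq:fail} reads $1-\Pf=\E\phi(T)/d$. Jensen's inequality gives $\E\phi(T)\ge\phi(n)$. For $0<\delta<1$, the Chernoff bound for the lower tail of a sum of nonnegative variables gives
\[
\E\phi(T)\le\phi\big((1-\delta)n\big)+\exp\Big(-\frac{\delta^2n}{2\,\E\beta^4}\Big).
\]
The last term is exponentially small in $d$. Letting $d\to\infty$ and then $\delta\to0$ proves Eq.~\eqref{eq:stretched}.

\subsection{Explicit bound at $x=1/3$}

For Eq.~\eqref{eq:betaB} at $x=1/3$, we have $3\beta^2=(2q-1)^2$ and $\Pr(q)=2/3^{q+1}$. Define $\varphi(\tau)=\E[(2q-1)^2-\tau]_+$. Conditioned on $q\ge Q$, the variable $q-Q$ has the same distribution as $q$. Using $\E(2q-1)=0$ and $\E(2q-1)^2=3$, we obtain
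\[
\varphi(\tau)=3^{-Q}\big(4Q^2+3-\tau\big)
\]
for $Q\ge2$ and $(2Q-3)^2\le\tau\le(2Q-1)^2$.

Now let $\tau$ be the sum of $(2q-1)^2$ over $n=d-1$ rails. With probability $\pi_k=\binom nk12^{-k}(8/9)^n$, exactly $k$ of them have $q=2$ and the rest have $q\le1$, so that $\tau=n+8k$. Outside the cases $k=0,1,2$, we have $\tau\ge n+24$. Since $\varphi$ is nonincreasing,
\begin{multline}
1-\Pf\le\frac1{3d}\Big[\sum_{k=0}^2\pi_k\,\varphi(n+8k)\\
+\Big(1-\sum_{k=0}^2\pi_k\Big)\varphi(n+24)\Big].
\label{eq:tablebound}
\end{multline}
This gives the last column of Table~\ref{tab:main}.

\end{document}
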